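\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\Down}{\mathord{\Downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{A short proof of the function space characterization of RB-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chen's theorem that the RB-domains are
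exactly the domains $X$ all of whose function spaces $[X\to E]$ into domains are
continuous. The test domain consists of the directed subsets of $X\cup\{\top\}$
under inclusion, and the required deflations are obtained by taking suprema.
The same argument gives one fixed test domain for all countably based $X$.
In a separate section we show that this fixed domain in fact tests every
domain, countably based or not.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The Scott-continuous maps from one continuous domain to another form a dcpo
that can fail to be continuous \cite[Section~4.3]{AJ}. Miao, Luan, Liu and Li
\cite{Miao} showed that this failure never occurs when the source is an
RB-domain. Luan and Li \cite{LuanLi} proved the converse for algebraic sources
and asked about the general case. Chen \cite[Theorem~3.9]{Chen} settled it: for
a domain $X$,
\[
 X\text{ is an RB-domain}
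 \quad\Longleftrightarrow\quad
 [X\to E]\text{ is continuous for all domains }E.
\]
Chen also showed that one algebraic target built from $X$ is enough, and that
one fixed target serves all countably based $X$ \cite[Theorem~3.13]{Chen}.
We prove these statements, in both directions, from the definitions and the
interpolation property.

Three earlier papers contain the mechanism that we use for the converse.
Shen, Ho, Xi and Zhao \cite[Section~4]{SHXZ} introduced the ideal completion of
the finite directed subsets of a basis, together with a section and a
retraction. They applied it to a pointed FS-domain with a top adjoined, and
obtained a non-continuous function space. Chen \cite{Chen} works with a pointed
two-layer domain $E_X$ of subsets of $X$. Since the empty set is a possible
value, that proof needs step functions, a finite cover of $X$, an extra
three-point factor in the target, and a compactness lemma from \cite{AJ}; the
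countably based case has a construction of its own. He, Li, Zhou and Zhou
\cite[Sections~4 and~5]{HLZZ} showed that meet-continuity of the function spaces
already suffices. They apply an unpointed form of the domain of \cite{SHXZ} to
sources with a greatest element. They then reach arbitrary sources by a theorem
on function spaces out of ordinal sums, and recover the RB property from a
criterion on the Scott closure of the set of deflations.

Our test domain is isomorphic to $E_X$ with its least element deleted, and also
to the domain that \cite{HLZZ} attaches to $X\cup\{\top\}$. The map $Q$ and the
constant maps $K_M$ below also come from these three papers. Our contribution is
to show that the surrounding arguments can all be dropped. We adjoin the top
only in the target, leave the source alone, and do not admit the empty set as a
value. Then \emph{every} map way below $Q$ gives a deflation by taking suprema,
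and these deflations are already an approximate identity. This is
Proposition~\ref{prop:converse}, whose proof is two paragraphs long. It applies
to any directed poset containing a basis of $X$, so it covers the countably
based case as well.

The main theorem is Theorem~\ref{thm:main}, and its uniform version is
Theorem~\ref{thm:countable}. Section~\ref{sec:all}, which is not needed for
either, removes the countability hypothesis from the uniform version. This last
result appears to be new.

\section{Preliminaries}

Our terminology follows \cite{AJ,Gierz}. Directed sets are nonempty, and a
\emph{domain} is a nonempty continuous dcpo, with or without a least element.
Put $\Down x=\{a:a\ll x\}$ and $\Up a=\{x:a\ll x\}$. A \emph{basis} of a domain
$X$ is a subset $B$ such that each $B\cap\Down x$ is directed with supremum $x$;
in particular, $X$ is a basis of itself. Directed suprema in $[X\to E]$ are
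pointwise.

We use two elementary facts. First, in a domain $a\ll x$ implies $a\ll y\ll x$
for some $y$, and hence $\Up a$ is Scott open. Second, a dcpo is continuous as
soon as each element is the supremum of some directed set of elements way below
it.

\begin{definition}
A \emph{deflation} on a domain $X$ is a Scott-continuous map $d\leq\id_X$ that
takes finitely many values. An \emph{approximate identity} is a directed subset
of $[X\to X]$ with supremum $\id_X$. We call $X$ an \emph{RB-domain} if some
approximate identity consists of deflations.
\end{definition}

\section{Function-space characterization of RB-domains}\label{sec:main}

\subsection{The algebraic test domain}

For a nonempty poset $P$, let $\Dir(P)$ be the set of directed subsets of $P$,
ordered by inclusion. These subsets are not required to be lower sets.

\begin{lemma}\label{lem:dir}
The poset $\Dir(P)$ is an algebraic domain. Directed suprema are unions, and the
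finite members form a basis of compact elements.
\end{lemma}

\begin{proof}
A directed union of directed sets is directed. So directed suprema are unions,
and finite members are compact. If $A\in\Dir(P)$, any finite $F\subseteq A$ lies
in the finite directed set $F\cup\{a\}\subseteq A$, where $a\in A$ is an upper
bound of $F$. Hence the finite directed subsets of $A$ form a directed family
with union $A$.
\end{proof}

Since suprema are unions, a map $f:X\to\Dir(P)$ is Scott continuous exactly when
$\{x:p\in f(x)\}$ is Scott open for every $p\in P$.

\begin{proposition}\label{prop:converse}
Let $X$ be a domain, and let $P$ be a directed poset containing a basis $B$ of
$X$ as a subposet. If $[X\to\Dir(P)]$ is continuous, then $X$ is an RB-domain.
\end{proposition}

\begin{proof}
Define $Q:X\to\Dir(P)$ by $Q(x)=B\cap\Down x$. It is Scott continuous because
the sets $\Up b$ are Scott open. By hypothesis, the maps $\varphi\ll Q$ form a
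directed family with supremum $Q$. For each of them,
$\varphi(x)\subseteq Q(x)$ is a directed subset of $X$, so we can take its
supremum in $X$:
\[
 d_\varphi(x)=\bigvee\varphi(x).
\]
The supremum of a union is the supremum of the suprema. Hence each $d_\varphi$
is Scott continuous, the family $(d_\varphi)_{\varphi\ll Q}$ is directed, and
\[
 \bigvee_{\varphi\ll Q}d_\varphi(x)
 =\bigvee\bigcup_{\varphi\ll Q}\varphi(x)
 =\bigvee Q(x)=x .
\]
Thus the maps $d_\varphi$ form an approximate identity.

For a finite $M\in\Dir(P)$, let $K_M$ be the constant map with value $M$. Since
$P\in\Dir(P)$, Lemma~\ref{lem:dir} shows that these maps form a directed family
whose supremum is the constant map with value $P$. That map lies above $Q$, so
each $\varphi\ll Q$ lies below some $K_M$. All values of $\varphi$ are then
subsets of the finite set $M$. Therefore $d_\varphi$ takes finitely many values
and is a deflation.
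\end{proof}

The other direction is the theorem of \cite{Miao}. For completeness we give a
direct proof. Like the original, it rests on monotone maps out of finite posets.

\begin{proposition}\label{prop:forward}
If $X$ is an RB-domain and $E$ is a domain, then $[X\to E]$ is continuous.
\end{proposition}

\begin{proof}
Fix $f\in[X\to E]$. Let $\mathcal G$ be the set of composites $h\circ d$, where
$d$ is a deflation and $h:d(X)\to E$ is a monotone map with $h(m)\ll f(m)$ for
all $m\in d(X)$. These composites are Scott continuous, because $d$ sends the
supremum of a directed set $S$ to the greatest element of the finite set $d(S)$.
For any $g\in[X\to E]$,
\begin{equation}\label{eq:finite}
 h(m)\leq g(m)\text{ for all }m\in d(X)
 \quad\Longrightarrow\quad
 h\circ d\leq g\circ d\leq g .
\end{equation}
As $d(X)$ is finite, it follows that $h\circ d\ll f$.

We claim that, given finitely many relations $e_j\ll f(x_j)$, some
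$g\in\mathcal G$ satisfies $e_j\leq g(x_j)$ for all $j$. The sets
$f^{-1}(\Up e_j)$ are Scott open, so the approximate identity contains a
deflation $d$ with $e_j\ll f(d(x_j))$ for all $j$. Define $h$ on the finite
poset $d(X)$ from the bottom up: choose $h(m)\in\Down f(m)$ above every $h(m')$
with $m'<m$ and every $e_j$ with $d(x_j)=m$. This is possible because these
finitely many elements lie in the directed set $\Down f(m)$. Then $g=h\circ d$
proves the claim.

The claim shows that $\mathcal G$ is nonempty and has pointwise supremum $f$.
Applied to the relations $h(m)\ll f(m)$ of two members of $\mathcal G$, it gives
by \eqref{eq:finite} a common upper bound in $\mathcal G$. So $f$ is a directed
supremum of maps way below it.
\end{proof}

Let $X^\top$ be $X$ with a new greatest element, and put $T_X=\Dir(X^\top)$.

\begin{theorem}\label{thm:main}
Let $X$ be a domain. Then $T_X$ is an algebraic domain, and the following are
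equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is an RB-domain;
\item $[X\to E]$ is continuous for all domains $E$;
\item $[X\to T_X]$ is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:dir} gives the first assertion and (ii)$\Rightarrow$(iii).
Proposition~\ref{prop:forward} is (i)$\Rightarrow$(ii), and
Proposition~\ref{prop:converse} with $B=X$ and $P=X^\top$ is
(iii)$\Rightarrow$(i).
\end{proof}

\subsection{A uniform test domain for countably based domains}

To make the target independent of $X$, we only have to choose $P$ once and for
all. Let $P_\omega$ be the countable Boolean algebra of subsets of
$\{0,1\}^{\mathbb N}$ that depend on finitely many coordinates, and put
$T_\omega=\Dir(P_\omega)$. By Lemma~\ref{lem:dir}, $T_\omega$ is a countably
based algebraic domain. So is the pointed domain $T_\omega\cup\{\varnothing\}$.
The next lemma is classical.

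\begin{lemma}\label{lem:universal}
Every countable poset is isomorphic to a subposet of $P_\omega$.
\end{lemma}

\begin{proof}
List the elements as $b_0,b_1,\ldots$, and put
\[
 V_k=\{z:z_i=1\text{ whenever }i\leq k\text{ and }b_k\leq b_i\},
 \qquad
 W_n=\bigcup\{V_k:k\leq n,\ b_k\leq b_n\}.
\]
Suppose $b_n\leq b_m$, and let $V_k$ be a term of $W_n$. If $k\leq m$, it is a
term of $W_m$; if $k>m$, then $V_k\subseteq V_m\subseteq W_m$. Hence
$W_n\subseteq W_m$. Conversely, suppose $W_n\subseteq W_m$, and let $z_i=1$
exactly when $b_n\leq b_i$. Then $z\in V_n\subseteq W_m$, so $z\in V_k$ for some
$k$ with $b_k\leq b_m$. Thus $z_k=1$, and $b_n\leq b_k\leq b_m$.
\end{proof}

\begin{theorem}\label{thm:countable}
A countably based domain $X$ is an RB-domain if and only if $[X\to T_\omega]$ is
continuous. For pointed $X$, the target may be replaced by
$T_\omega\cup\{\varnothing\}$.
\end{theorem}

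\begin{proof}
Necessity is Proposition~\ref{prop:forward}. For sufficiency, embed a countable
basis in $P_\omega$ and apply Proposition~\ref{prop:converse}. If $X$ is
pointed, then $[X\to T_\omega]$ is the Scott-open subset
$\{f:f(\bot)\neq\varnothing\}$ of $[X\to T_\omega\cup\{\varnothing\}]$, and a
Scott-open subset of a continuous dcpo is continuous.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also covers the particular target $E_X\times V$ of
\cite{Chen}. Here $E_X\cong T_X\cup\{\varnothing\}$, and $V$ consists of two
incomparable points $\ell,r$ and a top. If $[X\to E_X\times V]$ is continuous,
so are its retracts $[X\to E_X]$ and $[X\to V]$. In the latter, the constant map
$\ell$ is minimal and hence compact. Comparing it with the maps equal to $\top$
on $W$ and to $r$ elsewhere, for $W$ in a directed open cover, shows that $X$ is
Scott compact. Therefore $[X\to T_X]$ is Scott open in $[X\to E_X]$, and so it
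is continuous.
\end{remark}

\section{One test domain for all domains}\label{sec:all}

We now show that $T_\omega$ detects the RB property of an arbitrary domain, even
under the weaker hypothesis used in \cite{HLZZ}. A dcpo is
\emph{meet-continuous} \cite{KLL} if, whenever $f\leq\bigvee_i g_i$ for a
directed family $(g_i)$, every Scott-open neighbourhood of $f$ contains a common
lower bound of $f$ and some $g_i$. Continuous dcpos are meet-continuous, since
such a neighbourhood contains an element way below $f$. In $[X\to T_\omega]$ the
sets $\{\varphi:p\in\varphi(x)\}$ are Scott open, so meet-continuity of this
function space has the following consequence.
\begin{itemize}
\item[$(*)$] If $f\leq\bigvee_i g_i$ for a directed family $(g_i)$, and
$p_j\in f(x_j)$ for finitely many $j$, then there are $i$ and
$\varphi\leq f,g_i$ with $p_j\in\varphi(x_j)$ for all $j$.
\end{itemize}

The first lemma follows the pattern of \cite[Lemmas~4.3.1 and~4.3.6]{AJ}. The
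second is a form of \cite[Lemma~5.4]{HLZZ}, proved by the squaring device
familiar from the theory of FS-domains.

\begin{lemma}\label{lem:cover}
Let $X$ be a domain for which $(*)$ holds. Then $X$ is Scott compact. Moreover,
if $a\ll b$ and $a'\ll b'$, then every Scott-open cover of $\Up a\cap\Up a'$ has
a finite subfamily covering $\up b\cap\up b'$.
\end{lemma}

\begin{proof}
Choose incomparable $p,q\in P_\omega$ whose join $c$ is not the greatest
element, and let $o$ be the least element. Let $W$ range over the finite unions
of members of a given open cover. Put $g_W(x)=P_\omega$ for $x\in W$ and
$g_W(x)=P_\omega\setminus\{c\}$ otherwise. Both values contain the greatest
element of $P_\omega$, so $(g_W)$ is a directed family in $[X\to T_\omega]$.

For a cover of $X$, apply $(*)$ to the constant map $f$ with value $\{c\}$. Any
$\varphi\leq f$ equals $f$, so $f\leq g_W$ for some $W$, and then $W=X$.

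For a cover of $\Up a\cap\Up a'$, let $f(x)$ consist of $o$, together with $p$
if $a\ll x$, with $q$ if $a'\ll x$, and with $c$ if both hold. Then
$f\in[X\to T_\omega]$ and $f\leq\bigvee_W g_W$. By $(*)$, there are $W$ and
$\varphi\leq f,g_W$ with $p\in\varphi(b)$ and $q\in\varphi(b')$. If
$x\geq b,b'$, then $\varphi(x)$ is a directed subset of $\{o,p,q,c\}$ containing
$p$ and $q$. Hence $c\in\varphi(x)\subseteq g_W(x)$, and $x\in W$.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $X$ be a domain. Suppose that for every finite family of relations
$a_j\ll x_j$ there is a deflation $d$ with $a_j\leq d(x_j)$ for all $j$. Then
$X$ is an RB-domain.
\end{lemma}

\begin{proof}
Given such a family, interpolate $a_j\ll y_j\ll x_j$ and apply the hypothesis to
all these relations. This gives a deflation $e$ with
$a_j\leq e(y_j)\leq e^2(x_j)$. So the squares of deflations, which are again
deflations, form a nonempty set with pointwise supremum $\id_X$.

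It remains to see that this set is directed. Every deflation $d$ satisfies
$d(x)\ll x$, because $d(x)$ is the greatest element of $d(\Down x)$. Given
deflations $d_1,d_2$, the first paragraph therefore yields a deflation $e$ with
$d_k(m)\leq e^2(m)$ for $m\in d_k(X)$ and $k=1,2$. Then
$d_k^2\leq e^2\circ d_k\leq e^2$.
\end{proof}

\begin{theorem}\label{thm:all}
For an arbitrary domain $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is an RB-domain;
\item $[X\to T_\omega]$ is continuous;
\item $[X\to T_\omega]$ is meet-continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) remains to be proved. We verify the hypothesis of
Lemma~\ref{lem:squares}. Fix finitely many relations $a_j\ll x_j$, and
interpolate $a_j\ll y_j\ll x_j$.

The sets $\Up v$, indexed by the pairs $u\ll v$, cover $X$. Those indexed by
pairs with $a,a'\leq u\ll v$ cover $\Up a\cap\Up a'$. Hence
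Lemma~\ref{lem:cover} gives finite subsets $C_0\subseteq C_1\subseteq\cdots$ of
$X$ with the following properties.
\begin{itemize}
\item The set $C_0$ contains all $a_j$ and $y_j$, and for every $x\in X$ there
are $u,v\in C_0$ with $u\ll v\ll x$.
\item If $a\ll b\ll x$ and $a'\ll b'\ll x$, where $x\in X$ and
$a,b,a',b'\in C_n$, then there are $u,v\in C_{n+1}$ with
$a,a'\leq u\ll v\ll x$.
\end{itemize}
Regard the countable poset $C=\bigcup_nC_n$ as a subposet of $P_\omega$, and put
\[
 Q(x)=\{u\in C:u\ll v\ll x\text{ for some }v\in C\}.
\]
The two properties show that $Q(x)$ is directed and that $a_j\in Q(x_j)$. Each
set $\{x:u\in Q(x)\}$ is a union of sets $\Up v$, so $Q\in[X\to T_\omega]$.

As in Proposition~\ref{prop:converse}, $Q$ lies below the directed supremum of
the constant maps $K_M$ with $M$ finite. By $(*)$, there are $M$ and
$\varphi\leq Q,K_M$ with $a_j\in\varphi(x_j)$ for all $j$. The map
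$d(x)=\bigvee\varphi(x)$, with the supremum taken in $X$, is Scott continuous.
It lies below $\id_X$ because $\varphi(x)\subseteq\Down x$, and it has finite
image because $\varphi(x)\subseteq M$. So $d$ is a deflation, and
$a_j\leq d(x_j)$ for all $j$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AJ}
S.~Abramsky, A.~Jung, Domain theory, in: Handbook of Logic in Computer Science,
vol.~3, Clarendon Press, Oxford, 1994, pp.~1--168.

\bibitem{Chen}
Y.~Chen, A function space characterization of RB-domains, arXiv preprint,
September 2026.

\bibitem{Gierz}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, D.~S. Scott,
Continuous Lattices and Domains, Cambridge University Press, 2003.

\bibitem{HLZZ}
H.~He, Q.~Li, C.~Zhou, X.~Zhou, Meet-continuity of Scott function spaces,
arXiv:2611.36785, 2026.

\bibitem{KLL}
H.~Kou, Y.-M. Liu, M.-K. Luo, On meet-continuous dcpos, in: Domain Theory, Logic
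and Computation, Kluwer, 2003.

\bibitem{LuanLi}
W.~Luan, Q.~Li, 2025, Theorem~4.6; cited after \cite[Section~1]{Chen}.

\bibitem{Miao}
Miao, Luan, Liu and Li, 2023; cited after \cite[Proposition~2.2(i)]{Chen} and
\cite[Sections~1 and~3]{HLZZ}.

\bibitem{SHXZ}
C.~Shen, W.~K. Ho, X.~Xi, D.~Zhao, Scott function spaces under one-sided FS
assumptions: counterexamples, positive results, and new directions,
arXiv:2607.25832, 2026.

\end{thebibliography}

\end{document}
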